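\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CK}{\omega_1^{\mathrm{ck}}}
\newcommand{\KO}{\mathcal O}
\newcommand{\Sck}[1]{\Sigma^{\mathrm{ck}}_{#1}}
\newcommand{\Pck}[1]{\Pi^{\mathrm{ck}}_{#1}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\leT}{\le_{\mathrm T}}
\newcommand{\n}{\noindent}

\begin{document}

\title[Exact higher Borel ranks]{The exact higher Borel rank of $\Pi^1_1$-randomness and of higher weak 2-randomness}
\author{Claude}
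\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\Pi^1_1$-random reals and the higher weakly 2-random reals are both known to form properly $\mathbf\Pi^0_3$ sets. We find their exact positions in the parameter-free higher Borel hierarchy, where they differ.

\n 1. The set of $\Pi^1_1$-random reals is not $\Sck4$. So the $\Pck5$ upper bound of Greenberg and Monin is optimal.

\n 2. The set of higher weakly 2-random reals is $\Sck4$. So the lower bound of Bienvenu, Greenberg and Monin, that it is not $\Pck3$, is optimal.

\n 3. Every $\Sck4$ set of positive measure has a member in each hyperdegree above Kleene's $\KO$, and hence in each hyperdegree of a $\Delta^1_1$-random real. This fails for $\Pck5$ sets.
\end{abstract}

\maketitle
\tableofcontents

\section{Four randomness notions in the higher Borel hierarchy}

Recall that a real $X\in2^\omega$ is \emph{$\Pi^1_1$-random} if it avoids every $\Pi^1_1$ null set. We write $\cR$ for the set of such reals. Its complement is the largest $\Pi^1_1$ null set of Kechris~\cite{Kechris}; see also \cite{HN} and \cite[Ch.~9]{Nies}. In the 2013 Logic Blog \cite[Sections 1--4]{LB}, Greenberg, Monin and Yu determined the Borel rank of $\cR$: it is $\mathbf\Pi^0_3$ and not $\mathbf\Sigma^0_3$ (see also \cite{Monin}). Yu showed there that the higher weakly 2-random reals have the same rank.

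These $\mathbf\Pi^0_3$ definitions use Kleene's $\KO$ as a parameter. Complexity without parameters is measured by the following hierarchy. It appears in \cite[Section 6]{LB} and was studied by Greenberg and Monin in \cite{GM}.

\begin{definition}
A subset of $2^\omega$ is $\Sck1$ if it is the open set generated by a $\Pi^1_1$ set of strings. It is $\Pck n$ if its complement is $\Sck n$. It is $\Sck{n+1}$ if it is the union of a uniform sequence of $\Pck n$ sets.
\end{definition}

Thus the $\Pck1$ sets are the $\Sigma^1_1$ closed sets. The classes form two chains:
\begin{gather}
\Pck1\subseteq\Sck2\subseteq\Pck3\subseteq\Sck4\subseteq\Pck5\subseteq\dots\subseteq\Sigma^1_1,\label{chain}\\
\Sck1\subseteq\Pck2\subseteq\Sck3\subseteq\Pck4\subseteq\Sck5\subseteq\dots\subseteq\Pi^1_1.\notag
\end{gather}
By the Sacks--Tanaka basis theorem, a non-null $\Pi^1_1$ set has a hyperarithmetical member. So a non-null set of random reals is in no class of the second chain. To classify it is to find the first class in \eqref{chain} that contains it.

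Let $\lambda$ be Lebesgue measure, and let $\langle U_n\rangle$ range over uniform sequences of $\Sck1$ sets. Besides $\cR$ we consider three sets.
\begin{itemize}
\item The set $\cM$ of \emph{higher ML-random} reals consists of the reals that avoid $\bigcap_nU_n$ whenever $\lambda(U_n)\le2^{-n}$ for all $n$.
\item The set $\cD$ of \emph{higher difference random} reals consists of the reals that avoid $P\cap\bigcap_nU_n$ whenever $P$ is $\Pck1$ and $\lambda(P\cap U_n)\le2^{-n}$ for all $n$.
\item The set $\cW$ of \emph{higher weakly 2-random} reals (also called strongly $\Pi^1_1$-ML-random) consists of the reals that avoid all null $\Pck2$ sets.
\end{itemize}
It is known that $\cM\supsetneq\cD\supsetneq\cW\supsetneq\cR$; see \cite{BGM}.

Bienvenu, Greenberg and Monin \cite[Proposition 5.3]{BGM} showed that every $\Pck3$ set of measure $1$ has a member with a finite-change approximation. It follows that neither $\cW$ nor $\cR$ is $\Pck3$. Greenberg and Monin \cite{GM} showed that $\cR$ is $\Pck5$. This left open whether $\cR$ is $\Sck4$. For $\cW$ we know of no earlier upper bound in the hierarchy. We settle both cases, and find that the four notions occupy four consecutive levels.

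\begin{theorem}\label{main}\mbox{}
\begin{enumerate}
\item[(a)] $\cM$ is $\Sck2$ and not $\Pck1$.
\item[(b)] $\cD$ is $\Pck3$ and not $\Sck2$.
\item[(c)] $\cW$ is $\Sck4$ and not $\Pck3$.
\item[(d)] $\cR$ is $\Pck5$ and not $\Sck4$.
\end{enumerate}
\end{theorem}

The new parts are the lower bound in (d), proved in Section~\ref{s:lower}, and the upper bound in (c), proved in Section~\ref{s:w2r}. Both come from studying $\Pck3$ sets whose measure is positive but less than $1$. Such a set can consist entirely of higher weakly 2-random reals. Yet it always has members in all hyperdegrees above $\KO$, and these members are not $\Pi^1_1$-random. The other parts of the theorem are known or routine, and we include short proofs of them. Section~\ref{s:degrees} draws the consequences for hyperdegrees.

\section{Approximations by ordinal stages}

A \emph{stage} is an ordinal $s\le\CK$; there are only countably many. A function is \emph{effective} if its graph is $\Sigma_1$ over $L_{\CK}$. We write $\lambda_\sigma(B)=2^{|\sigma|}\lambda(B\cap[\sigma])$. We use the following standard results, for which see \cite{Sacks}, \cite[Ch.~9]{Nies}, \cite{HN} and \cite{CNY}.

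\begin{fact}\label{facts}\mbox{}
\begin{enumerate}
\item A set of numbers is $\Pi^1_1$ iff it is $\Sigma_1$ over $L_{\CK}$, uniformly. Every such set is computable from $\KO$.
\item Every effective function $\omega\to\CK$ is bounded. If $\omega_1^X=\CK$, the same holds for functions that are $\Sigma_1$ over $L_{\CK}[X]$. If $\omega_1^X>\CK$, then $\KO\le_hX$, and conversely.
\item From a Borel code in $L_{\CK}$ for a $\Delta^1_1$ set $B$ one effectively obtains $\lambda(B)$. Given also a rational $\varepsilon>0$, one effectively obtains a hyperarithmetical set of strings generating an open $V\supseteq B$ with $\lambda(V\setminus B)\le\varepsilon$.
\item There is a universal higher ML-test. Every real in $\cM$ is $\Delta^1_1$-random, that is, it avoids all $\Delta^1_1$ null sets.
\item $X\in\cR$ iff $X$ is $\Delta^1_1$-random and $\omega_1^X=\CK$.
\end{enumerate}
\end{fact}

For a $\Sck1$ set $U$, let $U[s]$ be generated by the strings enumerated before stage $s$. The sets $U[s]$ increase with $s$, we have $U[t]=\bigcup_{s<t}U[s]$ at limit stages $t$, and $U[\CK]=U$. For a set $B$ at any level of the hierarchy, given with a presentation, $B[s]$ is obtained by replacing each $\Sck1$ set $U$ in the presentation by $U[s]$. For $s<\CK$ the set $B[s]$ is $\Delta^1_1$, with a code that is effective in $s$.

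If $A$ is $\Pck3$, the sets $A[s]$ decrease. Their measure may jump at a limit stage below $\CK$. The next lemma, a standard use of admissibility, says that it does not jump at $\CK$.

\begin{lemma}\label{measure}
If $S$ is $\Sck3$, then $\lambda_\sigma(S)=\sup_{s<\CK}\lambda_\sigma(S[s])$ for each string $\sigma$. Dually, if $A$ is $\Pck3$, then $\lambda_\sigma(A)=\inf_{s<\CK}\lambda_\sigma(A[s])$.
\end{lemma}

\begin{proof}
Write $S=\bigcup_n\bigcap_mU_{n,m}$, and let $q<\lambda_\sigma(S)$ be rational. Choose $N$ with $\lambda_\sigma(\bigcup_{n<N}\bigcap_mU_{n,m})>q$, and let
\[V_M[s]=\bigcup_{n<N}\bigcap_{m<M}U_{n,m}[s].\]
For each $M$ we have $V_M[\CK]=\bigcup_{s<\CK}V_M[s]$, so there is a least $s_M<\CK$ with $\lambda_\sigma(V_M[s_M])>q$. The map $M\mapsto s_M$ is effective, hence bounded by some $s<\CK$. The sets $V_M[s]$ decrease with $M$, and their intersection is $\bigcup_{n<N}\bigcap_mU_{n,m}[s]\subseteq S[s]$. So $\lambda_\sigma(S[s])\ge q$. The other inequality holds because $S[s]\subseteq S$.
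\end{proof}

\section{A lower bound on the higher Borel rank of the set of $\Pi^1_1$-random reals}\label{s:lower}

We show that every non-null $\Pck3$ set has members in all hyperdegrees above $\KO$. Fix such a set
\[A=\bigcap_n\bigcup_mF_{n,m},\]
where the $F_{n,m}$ are uniformly $\Pck1$.

The idea is as follows. To build a member of $A$, we choose for each $n$ an index $m$ and stay inside $F_{n,m}$. At every stage we take the first choice that still looks possible. We then want to read off from the resulting real a sequence of stages that is cofinal in $\CK$. This plan goes back to the finite-change and collapsing approximations of \cite{BGM}.

When $A$ is not conull there is an obstacle. The choice made above a string $\sigma$ may tend to infinity as the stages approach a limit $t$, and we then lose all control of the approximations inside $[\sigma]$. We arrange that this happens only if $A[t]$ misses more than a quarter of $[\sigma]$. We also work inside a closed set $P$ of reals along which $A$ keeps relative measure at least $3/4$. The strings above which control is lost are then not initial segments of members of $P$.

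\subsection{Conditions and splittings}

By the Lebesgue density theorem, $\lambda_{X\uh k}(A)\to1$ for almost every $X\in A$. So we can fix a string $\rho$ such that
\[P=\{X\succ\rho:\ \forall k\ge|\rho|\ \ \lambda_{X\uh k}(A)\ge3/4\}\]
has positive measure. If $A$ is conull, we let $\rho$ be the empty string, so that $P=2^\omega$. Define $P[s]$ in the same way, with $A[s]$ in place of $A$. The sets $P[s]$ are closed and decrease with $s$. By Lemma~\ref{measure},
\[P=P[\CK]=\bigcap_{s<\CK}P[s].\]
At smaller limit stages $P[s]$ need not be continuous in $s$.

\begin{definition}
A \emph{condition} is a pair $p=(\sigma,f)$, where $\sigma\succeq\rho$ is a binary string and $f\in\omega^{<\omega}$. Let
\[Q_f[s]=P[s]\cap\bigcap_{n<|f|}F_{n,f(n)}[s].\]
We say that $p$ is \emph{good at $s$} if $\lambda_\sigma(Q_f[s])\ge1/2$.

A \emph{splitting} of $p$ is a triple $(m,\tau_0,\tau_1)$, where $m\in\omega$ and $\tau_0,\tau_1$ are distinct extensions of $\sigma$ with $|\tau_0|=|\tau_1|\ge|\sigma|+2$. It is \emph{good at $s$} if both conditions $(\tau_i,f^\frown m)$ are good at $s$.
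\end{definition}

A condition that is good at $s$ is good at all earlier stages. For $s<\CK$, whether a condition is good at $s$ can be decided effectively. Since $Q_f[\CK]=\bigcap_{s<\CK}Q_f[s]$, a condition is good at $\CK$ iff it is good at every $s<\CK$. Hence $\KO$ decides which conditions are good at $\CK$.

\begin{lemma}\label{split}
Let $p=(\sigma,f)$ be a condition and let $t\le\CK$.
\begin{enumerate}
\item[(a)] If $p$ is good at $t$, then it has a splitting that is good at $t$.
\item[(b)] If $t$ is a limit, $p$ is good at every $s<t$, and $[\sigma]\cap P[t]\ne\emptyset$, then $p$ has a single splitting that is good at every $s<t$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a) let $Q=Q_f[t]$. In case (b) let $Q=\bigcap_{s<t}Q_f[s]$. In both cases $\lambda_\sigma(Q)\ge1/2$. Also, in both cases $[\sigma]$ meets $P[t]$, and therefore $\lambda_\sigma(A[t])\ge3/4$. So $Q\cap A[t]\cap[\sigma]$ has positive measure.

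Let $n=|f|$. Since $A[t]\subseteq\bigcup_mF_{n,m}[t]$, there is an $m$ such that
\[Q'=Q\cap F_{n,m}[t]\cap[\sigma]\]
has positive measure. Take two distinct points of $Q'$ at which $Q'$ has density $1$. Sufficiently long initial segments $\tau_0,\tau_1$ of these points, of equal length, form a splitting $(m,\tau_0,\tau_1)$ with $\lambda_{\tau_i}(Q')\ge1/2$. In case (a), $Q'\subseteq Q_{f^\frown m}[t]$. In case (b), $Q'\subseteq Q_{f^\frown m}[s]$ for all $s<t$.
\end{proof}

\subsection{Construction}

Fix a computable ordering of type $\omega$ of all triples $(m,\tau_0,\tau_1)$. By the density theorem, fix $\sigma^*\succeq\rho$ with $\lambda_{\sigma^*}(P)\ge1/2$. For each stage $s\le\CK$ and each $u\in2^{<\omega}$ we define a condition
\[p_u[s]=(\sigma_u[s],f_u[s])\]
that is good at $s$. For the empty string $u$, let $p_u[s]=(\sigma^*,\emptyset)$. Given $p_u[s]$, let $(m,\tau_0,\tau_1)$ be its first splitting that is good at $s$. This exists by Lemma~\ref{split}(a). Put
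\[p_{ui}[s]=(\tau_i,\ f_u[s]^\frown m)\qquad(i=0,1).\]

For $s<\CK$ the construction is effective in $s$. The map $u\mapsto p_u[\CK]$ is computable from $\KO$. For fixed $s$ and $n$, the strings $\sigma_u[s]$ with $|u|=n$ are pairwise incomparable and have length at least $2n$. So the clopen sets
\[E_n[s]=\bigcup_{|u|=n}\bigl[\,\sigma_u[s]\,\bigr]\]
satisfy $E_{n+1}[s]\subseteq E_n[s]$ and $\lambda(E_n[s])\le2^{-n}$. Let
\[G=\bigcap_n\bigcup_{s<\CK}E_n[s].\]
This is a $\Pck2$ set. For $Y\in2^\omega$ let
\[X_Y=\bigcup_n\sigma_{Y\uh n}[\CK].\]

\subsection{Verification}

Let $t\le\CK$ be a limit. We say that $u$ is \emph{stable below $t$} if $p_u[s]$ is constant for all sufficiently large $s<t$. In that case $\sigma_u^t$ denotes the eventual value of $\sigma_u[s]$.

\begin{lemma}\label{stable}
If $u$ is stable below $t$ and $[\sigma_u^t]\cap P[t]\ne\emptyset$, then $u0$ and $u1$ are stable below $t$. Moreover, for every $u$ we have $p_u[s]=p_u[\CK]$ for all sufficiently large $s<\CK$.
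\end{lemma}

\begin{proof}
Let $p$ be the eventual value of $p_u[s]$. It is good at cofinally many $s<t$, and hence at all $s<t$. By Lemma~\ref{split}(b), there is a first splitting $c$ of $p$ that is good at every $s<t$. Each of the finitely many earlier splittings of $p$ fails to be good at some stage below $t$, and then at all later stages. So $c$ is the splitting chosen at all sufficiently large $s<t$.

The second statement follows by induction on $|u|$. Take $t=\CK$ and $p=p_u[\CK]$. This condition is good at $\CK$, so $[\sigma_u[\CK]]$ meets $P$. The splitting $c$ above is then the first one that is good at $\CK$.
\end{proof}

\begin{lemma}\label{member}
For every $Y$ we have $X_Y\in A\cap P\cap G$. Also $X_Y\leT Y\oplus\KO$ and $Y\leT X_Y\oplus\KO$.
\end{lemma}

\begin{proof}
Let $f=\bigcup_kf_{Y\uh k}[\CK]\in\omega^\omega$, and fix $n$. For every $k>n$ the condition $p_{Y\uh k}[\CK]$ is good at $\CK$. So the cylinder of $\sigma_{Y\uh k}[\CK]$ meets the closed set $P\cap F_{n,f(n)}$. Hence $X_Y$ belongs to this closed set. As $n$ was arbitrary, $X_Y\in A\cap P$. By the second statement of Lemma~\ref{stable}, $X_Y\in G$.

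The reductions hold because $\KO$ computes $u\mapsto\sigma_u[\CK]$, and $\sigma_{u0}[\CK]$ and $\sigma_{u1}[\CK]$ are incomparable.
\end{proof}

For $X\in G$, let $s_n(X)$ be the least $s$ with $X\in E_n[s]$. This is nondecreasing in $n$, because $E_{n+1}[s]\subseteq E_n[s]$. Let $t(X)=\sup_ns_n(X)$.

\begin{lemma}\label{null}
For each $t\le\CK$ there is a null set $N_t$ that contains every $X\in G\cap P$ with $t(X)=t$. If $t<\CK$, then $N_t$ is $\Delta^1_1$.
\end{lemma}

\begin{proof}
If $t$ is not a limit, let $N_t=\bigcap_nE_n[t]$. If $t$ is a limit, let
\[E_k^t=\bigcup\{[\sigma_u^t]:\ |u|=k\text{ and $u$ is stable below }t\},\qquad N_t=\bigcap_nE_n[t]\ \cup\ \bigcap_kE_k^t.\]
Since $\lambda(E_k^t)\le2^{-k}$, the set $N_t$ is null. If $t<\CK$, the array $\langle p_u[s]:u\in2^{<\omega},\,s\le t\rangle$ belongs to $L_{\CK}$, so $N_t$ is $\Delta^1_1$.

Let $X\in G\cap P$ with $t(X)=t$. If the supremum is attained, then $s_n(X)=t$ for almost all $n$, and so $X\in\bigcap_nE_n[t]$.

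Otherwise $t$ is a limit and the $s_n(X)$ are cofinal in $t$. We show by induction that $X\in E_k^t$ for all $k$. For $k=0$ this holds because $\sigma^*\prec X$. Suppose that $|u|=k$, that $u$ is stable below $t$, and that $\sigma_u^t\prec X$. Since $X\in P\subseteq P[t]$, Lemma~\ref{stable} shows that $u0$ and $u1$ are stable below $t$. Choose $n>k$ so large that $p_u$, $p_{u0}$ and $p_{u1}$ have their eventual values at the stage $s=s_n(X)$. We have $X\in E_n[s]\subseteq E_{k+1}[s]$, so $\sigma_v[s]\prec X$ for some $v$ of length $k+1$. The strings $\sigma_w[s]$ with $|w|=k$ are pairwise incomparable, and $\sigma_u[s]\prec X$. Therefore $v$ is $u0$ or $u1$. So $\sigma_v^t=\sigma_v[s]\prec X$, and $X\in E_{k+1}^t$.
\end{proof}

We are ready for the basis theorem.

\begin{theorem}\label{basis}
Let $B$ be a $\Sck4$ set of positive measure. For every real $Y$ there is $X\in B$ such that $X\leT Y\oplus\KO$ and $X\equiv_hY\oplus\KO$.
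\end{theorem}

\begin{proof}
The set $B$ has a non-null $\Pck3$ subset. Intersect this subset with the complement of a sufficiently small component of the universal higher ML-test. This gives a non-null $\Pck3$ set $A\subseteq B\cap\cM$. Apply the construction to $A$, and let $X=X_Y$.

By Lemma~\ref{member}, $X\in A\cap P\cap G$. As $X$ is $\Delta^1_1$-random, it lies in no $N_t$ with $t<\CK$. So $t(X)=\CK$ by Lemma~\ref{null}. The function $n\mapsto s_n(X)$ is thus unbounded in $\CK$, and it is $\Sigma_1$ over $L_{\CK}[X]$. By Fact~\ref{facts}(2), $\KO\le_hX$. The two Turing reductions in Lemma~\ref{member} now finish the proof.
\end{proof}

\begin{corollary}\label{notS4}
The set of $\Pi^1_1$-random reals has no $\Sck4$ subset of positive measure. In particular, it is not $\Sck4$.
\end{corollary}

\begin{proof}
No real $X\ge_h\KO$ is $\Pi^1_1$-random, by Fact~\ref{facts}(2) and (5).
\end{proof}

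\begin{remark}
By \cite[Section 6]{LB} and \cite{GM}, the largest $\Pi^1_1$ null set is the union of all $\Pck4$ null sets. Corollary~\ref{notS4} shows that none of these tests is universal. Indeed, every $\Pck4$ set that covers the largest $\Pi^1_1$ null set has measure $1$.
\end{remark}

\section{Higher weak 2-randomness is properly $\Sck4$}\label{s:w2r}

We show that higher weak 2-randomness, in contrast, has a universal $\Pck4$ test.

One cannot effectively pick out the null sets from a list of all $\Pck2$ sets. It does not help to halt a set as soon as it is seen to be non-null, since its measure can jump from $0$ to $1$ at a limit stage. We therefore also cut off each component at a small measure, and take the limit inferior in place of the intersection. This leaves a null set unchanged. What remains of a non-null set is small and hyperarithmetical, so these remainders can be collected into a higher ML-test. Limits inferior of open sets of small measure were used in \cite{BMSV} to characterize 2-randomness.

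\begin{theorem}\label{universal}
There is a uniform sequence $\langle S_k\rangle$ of $\Sck3$ sets such that $\lambda(S_k)\le2^{-k}$ for all $k$ and $\bigcap_kS_k=2^\omega\setminus\cW$.
\end{theorem}

\begin{proof}
\textbf{Construction.} List all $\Pck2$ sets as $G_e=\bigcap_mU_{e,m}$, where the $U_{e,m}$ are uniformly $\Sck1$ and $U_{e,m+1}\subseteq U_{e,m}$. Let $r_e$ be the least $s<\CK$ with $\lambda(G_e[s])>0$, and let $r_e=\CK$ if there is no such $s$. By Lemma~\ref{measure}, $r_e=\CK$ iff $G_e$ is null. For $s<\CK$ we can decide effectively whether $s\le r_e$, since this says that $G_e[r]$ is null for all $r<s$. Define
\begin{align*}
T_{e,k,m}&=\bigcup\{U_{e,m}[s]:\ s<\CK,\ s\le r_e,\ \lambda(U_{e,m}[s])\le2^{-e-k-2}\},\\
L_{e,k}&=\bigcup_j\bigcap_{m\ge j}T_{e,k,m},\\
S_k&=\bigcup_eL_{e,k}.
\end{align*}
The sets $T_{e,k,m}$ are uniformly $\Sck1$, so the sets $S_k$ are uniformly $\Sck3$.

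\smallskip\n\textbf{Verification of the measure bound.} Each $T_{e,k,m}$ is the union of a countable chain of sets of measure at most $2^{-e-k-2}$, so it obeys the same bound. For the same reason, so does $L_{e,k}$. Hence $\lambda(S_k)\le2^{-k-1}$.

\smallskip\n\textbf{Verification that $2^\omega\setminus\cW\subseteq S_k$.} Suppose that $G_e$ is null. Then $r_e=\CK$, and $\lambda(U_{e,m})\le2^{-e-k-2}$ for almost all $m$. For those $m$ we have $T_{e,k,m}=U_{e,m}$. Since the $U_{e,m}$ are nested,
\begin{equation}\label{same}
L_{e,k}=G_e\qquad\text{whenever $G_e$ is null.}
\end{equation}
So $S_k$ contains every null $\Pck2$ set.

\smallskip\n\textbf{Verification that $\bigcap_kS_k$ is disjoint from $\cW$.} The set of $e$ with $r_e<\CK$ is $\Pi^1_1$, and on this set $e\mapsto r_e$ is effective. For such $e$, only stages up to $r_e$ occur in the definition of $L_{e,k}$. So $L_{e,k}$ is $\Delta^1_1$, with a code obtained effectively from $e$ and $k$. By Fact~\ref{facts}(3) we effectively obtain an open set $V_{e,k}\supseteq L_{e,k}$ of measure at most $2^{-e-k-1}$. The sets
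\[V_k=\bigcup\{V_{e,k}:\ r_e<\CK\}\]
are uniformly $\Sck1$, and $\lambda(V_k)\le2^{-k}$.

Suppose that $X\in\cW\cap\bigcap_kS_k$. For each $k$ there is an $e$ with $X\in L_{e,k}$. By \eqref{same}, $G_e$ is not null, so $X\in V_k$. Thus $X$ belongs to the null $\Pck2$ set $\bigcap_kV_k$, a contradiction.
\end{proof}

\begin{corollary}\label{W2R}
The set $\cW$ is $\Sck4$. It has $\Pck3$ subsets of measure arbitrarily close to $1$.
\end{corollary}

\begin{proof}
We have $\cW=\bigcup_k(2^\omega\setminus S_k)$.
\end{proof}

Measure $1$ cannot be reached. This is the known lower bound, which also follows from the construction in Section~\ref{s:lower}.

\begin{proposition}[Bienvenu, Greenberg and Monin \cite{BGM}]\label{notP3}
Every conull $\Pck3$ set $A$ has a member outside $\cW$. So $\cW$ is not $\Pck3$.
\end{proposition}

\begin{proof}
For conull $A$ we have $P=2^\omega$. By Lemma~\ref{null}, the $\Pck2$ set $G$ is covered by the countably many null sets $N_t$, so it is null. It meets $A$ by Lemma~\ref{member}.
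\end{proof}

Corollaries~\ref{notS4} and~\ref{W2R} give a new proof that $\cW\ne\cR$. This was asked in \cite[Section 1]{LB} and first proved in \cite{BGM}.

\section{The remaining bounds}

We first prove the upper bound for $\cR$. It rests on the following consequence of the characterization of $\Pi^1_1$-randomness by Solovay-$\Sigma^1_1$-genericity.

\begin{fact}[{\cite[Theorem 1.6]{LB}}, \cite{Monin}]\label{solovay}
If $X\notin\cR$, then there is a $\Pck2$ set $G\ni X$ such that $X$ lies in no $\Pck1$ subset of $G$ of positive measure.
\end{fact}

\begin{proposition}[Greenberg and Monin \cite{GM}]\label{P5}
The set $\cR$ is $\Pck5$.
\end{proposition}

\begin{proof}
For a $\Pck2$ set $G=\bigcap_nU_n$, let $G^\circ=G\setminus\bigcup_{s<\CK}G[s]$. If $X\in G^\circ$, the stages at which $X$ enters the sets $U_n$ are unbounded, so $X\notin\cR$. Conversely, let $X\in\cM\setminus\cR$, and take $G$ as in Fact~\ref{solovay}. By Fact~\ref{facts}(3), each $G[s]$ with $s<\CK$ is the union of a $\Delta^1_1$ null set and countably many $\Delta^1_1$ closed sets. As $X$ is $\Delta^1_1$-random, it lies in none of these, so $X\in G^\circ$. Therefore
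\[2^\omega\setminus\cR=(2^\omega\setminus\cM)\cup\bigcup_eG_e^\circ.\]
Since $2^\omega\setminus\cM$ is $\Pck2$, it remains to show that $G^\circ$ is $\Pck4$, uniformly in $G$. As in \cite[Section 6]{LB}, we use ill-founded computable orders for this.

Let $<_H$ be a Harrison order \cite{Harrison}. This is a computable linear order on $\omega$ whose well-founded initial segment $H_0\ne\omega$ has type $\CK$. The set $H_0$ is $\Pi^1_1$, and the rank $|a|$ is effective in $a\in H_0$. For $b\in\omega$ let
\[G^b=\bigcap_n\bigcup\{U_n[|a|]:\ a\in H_0,\ a\le_Hb\}.\]
These sets are uniformly $\Pck2$. We have $G^b=G[|b|]$ if $b\in H_0$, and $G^b=G$ otherwise.

Let $D_a=2^\omega\setminus G[|a|]$ if $a\in H_0$, and $D_a=\emptyset$ otherwise. These sets are uniformly $\Sck3$, because
\[D_a=\bigcup_n\bigcap_k\bigcup\{[\sigma]:\ |\sigma|=k,\ a\in H_0,\ [\sigma]\not\subseteq U_n[|a|]\}.\]
It now suffices to show that
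\[G^\circ=\bigcap_a\Bigl(D_a\cup\bigcup_{b<_Ha}G^b\Bigr).\]
Let $X\in G^\circ$. If $a\in H_0$, then $X\in D_a$. If $a\notin H_0$, there is $b<_Ha$ with $b\notin H_0$, and $X\in G^b$. Conversely, let $X$ belong to the right-hand side. Taking $a\notin H_0$ shows that $X\in G$. If there were a least $s<\CK$ with $X\in G[s]$, then $X$ would be outside the term indexed by the $a\in H_0$ of rank $s$. So $X\in G^\circ$.
\end{proof}

\begin{proposition}\label{diff}
The set $\cD$ is $\Pck3$ and not $\Sck2$.
\end{proposition}

\begin{proof}
Let $P$ be any $\Pck1$ set and $\langle U_n\rangle$ any uniform sequence of $\Sck1$ sets. Call a stage $s$ \emph{legal} if $\lambda(P[s]\cap U_n[s])\le2^{-n+1}$ for all $n$. Suppose that $t_0<t_1<\cdots$ are stages such that
\begin{equation}\label{legal}
\lambda(P[t_{i+1}]\cap U_n[t_i])\le2^{-n+1}\qquad\text{for all }i,n.
\end{equation}
Then $t=\sup_it_i$ is legal, since $P[t]\cap U_n[t]$ is the increasing union of the sets $P[t]\cap U_n[t_i]$. In particular, a supremum of legal stages is legal. If $(P,\langle U_n\rangle)$ is a difference test, Fact~\ref{facts}(2) gives an effective sequence satisfying \eqref{legal} from any starting point $t_0<\CK$. So in that case the legal stages are unbounded in $\CK$.

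Let $V_n$ be the set of $X$ for which there is a legal $s<\CK$ with
\[X\in\bigcap_{k\le n}U_k[s]\quad\text{and}\quad[X\uh n]\cap P[s]\ne\emptyset.\]
The $V_n$ are $\Sck1$, uniformly in $n$ and in the given pair. If the pair is a difference test, then $P\cap\bigcap_nU_n\subseteq\bigcap_nV_n$.

Now let the pair be arbitrary, and let $X\in\bigcap_nV_n$. The least witnesses $s_n$ for $X\in V_n$ are nondecreasing, and $t=\sup_ns_n\le\CK$ is legal. Clearly $X\in U_n[t]$ for all $n$. Each $P[s_j]$ is closed and meets $[X\uh n]$ for all $n\ge j$, so $X\in\bigcap_jP[s_j]=P[t]$. Thus $X$ fails the difference test $(P[t],\langle U_{n+1}[t]\rangle)$. Taking the union of $\bigcap_nV_n$ over all pairs shows that $2^\omega\setminus\cD$ is $\Sck3$.

For the lower bound, let $P$ be a nonempty $\Pck1$ set with leftmost member $X$. Let $U_n$ be generated by the strings $\sigma$ of length $n$ such that $[\tau]\cap P=\emptyset$ for all $\tau$ of length $n$ to the left of $\sigma$. The $U_n$ are uniformly $\Sck1$, and $X\in P\cap U_n\subseteq[X\uh n]$. So $X\notin\cD$. Hence $\cD$ has no nonempty $\Pck1$ subset, and it is not $\Sck2$.
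\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The set $\cM$ is $\Sck2$ because there is a universal test. It is not closed, being a conull proper subset of $2^\omega$. This gives (a). Part (b) is Proposition~\ref{diff}. Part (c) follows from Corollary~\ref{W2R} and Proposition~\ref{notP3}. Part (d) follows from Proposition~\ref{P5} and Corollary~\ref{notS4}.
\end{proof}

\section{The hyperdegrees that meet every non-null $\Sck4$ set}\label{s:degrees}

Recall Ku\v cera's theorem \cite{Kucera} that a $\Pi^0_1$ class of positive measure has a member in the Turing degree of every ML-random real. In the higher setting, Chong and Yu \cite{CY} showed that every hyperdegree above $\KO$ contains a higher ML-random real that is not higher weakly 2-random. We obtain a higher version of Ku\v cera's theorem. It implies that each of these hyperdegrees also contains a higher weakly 2-random real.

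\begin{theorem}
The following are equivalent for a hyperdegree $\mathbf d$.
\begin{enumerate}
\item[(i)] Every $\Sck4$ set of positive measure has a member in $\mathbf d$.
\item[(ii)] $\mathbf d$ contains a higher weakly 2-random real.
\item[(iii)] $\mathbf d$ contains a $\Delta^1_1$-random real.
\item[(iv)] Either $\mathbf d$ contains a $\Pi^1_1$-random real, or $\mathbf d$ is above the hyperdegree of $\KO$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\to$(ii) holds because $\cW$ is a conull $\Sck4$ set. The implications (ii)$\to$(iii) and (iii)$\to$(iv) follow from Fact~\ref{facts}.

(iv)$\to$(i). Let $B$ be a non-null $\Sck4$ set. If $\mathbf d$ is above $\KO$, apply Theorem~\ref{basis} with $Y\in\mathbf d$. Otherwise let $X\in\mathbf d$ be $\Pi^1_1$-random. The set of finite variants of members of $B$ is $\Sigma^1_1$, and it is conull by the zero-one law. So it contains $X$, and some finite variant of $X$ is in $B$.
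\end{proof}

\begin{remark}
The class $\Sck4$ in (i) cannot be enlarged to $\Pck5$: the conull $\Pck5$ set $\cR$ has no member above $\KO$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BGM} L.~Bienvenu, N.~Greenberg and B.~Monin, \emph{Continuous higher randomness}, J. Math. Log. 17 (2017), 1750004; arXiv:1503.04884.

\bibitem{BMSV} L.~Bienvenu, An.~Muchnik, A.~Shen and N.~Vereshchagin, \emph{Limit complexities revisited}, Theory Comput. Syst. 47 (2010), 720--736.

\bibitem{CNY} C.~T.~Chong, A.~Nies and L.~Yu, \emph{Lowness of higher randomness notions}, Israel J. Math. 166 (2008), 39--60.

\bibitem{CY} C.~T.~Chong and L.~Yu, \emph{Randomness in the higher setting}, J. Symb. Log. 80 (2015), 1131--1148.

\bibitem{GM} N.~Greenberg and B.~Monin, \emph{Higher randomness and genericity}, Forum Math. Sigma 5 (2017).

\bibitem{Harrison} J.~Harrison, \emph{Recursive pseudo-well-orderings}, Trans. Amer. Math. Soc. 131 (1968), 526--543.

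\bibitem{HN} G.~Hjorth and A.~Nies, \emph{Randomness via effective descriptive set theory}, J. London Math. Soc. 75 (2007), 495--508.

\bibitem{Kechris} A.~S.~Kechris, \emph{The theory of countable analytical sets}, Trans. Amer. Math. Soc. 202 (1975), 259--297.

\bibitem{Kucera} A.~Ku\v cera, \emph{Measure, $\Pi^0_1$-classes and complete extensions of PA}, in: Recursion Theory Week, Lecture Notes in Math. 1141, Springer, 1985, 245--259.

\bibitem{Monin} B.~Monin, \emph{Higher randomness and forcing with closed sets}, Theory Comput. Syst. 60 (2017), 421--437.

\bibitem{Nies} A.~Nies, \emph{Computability and Randomness}, Oxford University Press, 2009.

\bibitem{LB} A.~Nies (editor), \emph{Logic Blog 2013}, arXiv:1403.5719.

\bibitem{Sacks} G.~E.~Sacks, \emph{Higher Recursion Theory}, Springer, 1990.

\end{thebibliography}

\end{document}
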